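\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Var}{Var}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\hnv}{h_{\mathrm{nv}}}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.4em}

\title[The sequences along which naive entropy forces chaos]
{The Sequences Along Which Naive Entropy Forces Li--Yorke Chaos:
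Thin Sets, Kazhdan Groups and Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a countably infinite group. We characterize the infinite sets
$S\subseteq G$ along which positive naive topological entropy forces
Li--Yorke chaos. If $S$ is not thin, in a combinatorial sense, then every
action of positive naive entropy has a Cantor set that is scrambled along
$S$, with a separation constant independent of $S$. If $S$ is thin, then
some subshift of positive naive entropy collapses to a fixed point along
$S$. The proof uses a Gaussian tilt of a separated set and needs no
invariant measure.

Garc\'ia-Ramos and Li asked whether positive naive entropy gives chaos
along every infinite set, and Liu found a group for which it does not. We
show that the answer is positive for an infinite group with property (T),
and negative for every group with a non-abelian free subgroup. For the
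latter groups there is a sequence such that every action has an extension
with no proximal pair along it, and all invariant measures lift to this
extension. Hence neither positive naive measure entropy nor a Bernoulli
factor forces chaos along prescribed sequences.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Li and Yorke \cite{LY} drew attention to pairs of orbits that come
arbitrarily close to each other without being asymptotic. Positive
topological entropy produces uncountable sets of such orbits. This is due
to Blanchard, Glasner, Kolyada and Maass for a single map \cite{BGKM}, to
Kerr and Li for sofic entropy \cite{KL13}, and to Li and Rong for the naive
entropy of actions of arbitrary countable groups \cite{LR}.

We are concerned with the case where the times of observation are fixed
beforehand. Let a countably infinite group $G$ act continuously on a compact
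metric space $(X,\rho)$, and let $S\subseteq G$ be infinite. Distinct points
$x,x'$ form a \emph{proximal pair along $S$} if
\[
 \liminf_{S\ni s\to\infty}\rho(sx,sx')=0,
\]
and a \emph{Li--Yorke pair along $S$} if in addition the corresponding
$\limsup$ is positive. A set is \emph{$\delta$-scrambled along $S$} if any
two of its points form a proximal pair along $S$ with $\limsup$ greater than
$\delta$. One may equally well speak of any injective sequence enumerating
$S$.

For amenable $G$, Huang, Li and Ye \cite{HLY} obtained scrambled Cantor sets
along every infinite $S$ from positive entropy. Liu \cite{Liu} did the same
for positive sofic entropy and for essentially free measures of positive
Rokhlin entropy. Garc\'ia-Ramos and Li had asked whether positive naive
entropy is enough \cite[Question~5.28]{GRL}, and Liu showed that in general
it is not \cite[Theorem~1.4]{Liu}. In that example the group is a free
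product of infinitely many groups of order two, $S$ is its generating set,
and the only invariant measure is a point mass. It is then natural to ask
for which groups and which sets the implication holds, and whether an
invariant measure of positive naive entropy restores it.

Our first result gives an exact criterion. A \emph{compact family} on a
countable set $S$ is a family of finite subsets of $S$ that is hereditary
(closed under taking subsets) and closed in $2^S$.

\begin{definition}\label{def:thin}
An infinite set $S\subseteq G$ is \emph{thin} if there are $c>0$ and a
compact family $\cK$ on $S$ such that every finite $F\subseteq G$ has a
subset $J$ with
\[
 |J|\geq c|F|\qquad\text{and}\qquad Jg\cap S\in\cK\quad\text{for all }g\in G.
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
Let $G$ be a countably infinite group and let $S\subseteq G$ be infinite.
The following are equivalent.
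\begin{enumerate}
\item $S$ is not thin.
\item Every $G$-system of positive naive entropy contains a Cantor set that
is $\delta$-scrambled along $S$ for some $\delta>0$.
\item Every $G$-system of positive naive entropy has a Li--Yorke pair along
$S$.
\end{enumerate}
In \textup{(ii)}, $\delta$ can be chosen independently of $S$. If $S$ is
thin, there is a hereditary subshift $X\subseteq\{0,1\}^G$ of positive naive
entropy such that $sx\to\boldsymbol0$ as $S\ni s\to\infty$, for every
$x\in X$.
\end{theorem}

Section~\ref{sec:applications} gives tests for both alternatives. For
instance, $S$ is not thin if the unitaries $\lambda(s)$, $s\in S$, do not
tend weakly to zero in the reduced $C^*$-algebra of $G$. Neither is $G$
itself, nor is the set of subwords of the Thue--Morse word in the free group
on two letters.

The proofs in \cite{HLY,Liu} start from an invariant measure and work over
its Pinsker factor. This route is closed here: a system of positive naive
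entropy may have no invariant measure other than a point mass. Instead, for
each finite $F\subseteq G$ we weight a separated set by a Gaussian, centered
where the total weight is largest. The second derivative test bounds the
covariance operator of the resulting measure, uniformly in $F$. Such a bound
passes to limits and gives mixing along infinite sets of times, and
Mycielski's theorem then applies as in \cite{HLY,Liu}. The use of Gaussian
tilts to reduce covariance at a small cost in entropy comes from Eldan's
stochastic localization \cite{Eldan,EAM}. The outcome is the following
structure theorem.

\begin{theorem}\label{thm:structure}
Let $(X,G)$ have positive naive entropy. There are $c,\delta>0$ and a closed
hereditary family $\cJ\subseteq2^G$, invariant under right translations,
with the following properties.
\begin{enumerate}
\item Every finite $F\subseteq G$ contains some $J\in\cJ$ with
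$|J|\geq c|F|$.
\item For every infinite $J\in\cJ$ there are a Cantor set $K\subseteq X$ and
a compact set $Q\subseteq X$ of diameter greater than $\delta$ such that
\[
 \liminf_{J\ni s\to\infty}\ \max_{1\leq j\leq r}\rho(sx_j,y_j)=0
\]
whenever $x_1,\dots,x_r\in K$ are pairwise distinct and
$y_1,\dots,y_r\in Q$. In particular, $K$ is $\delta$-scrambled along $J$.
\end{enumerate}
\end{theorem}

The method also gives short new proofs of the chaos theorems of \cite{HLY}
and \cite{LR}, and of the sofic theorem of \cite{Liu}.

By Theorem~\ref{thm:criterion}, the question of Garc\'ia-Ramos and Li has a
positive answer for $G$ exactly when $G$ has no thin subset. One might
expect this to characterize amenability. It does not.

\begin{theorem}\label{thm:groups}
The class of countably infinite groups without thin subsets lies strictly
between the class of amenable groups and the class of groups without
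non-abelian free subgroups. More precisely, let $p$ be a prime.
\begin{enumerate}
\item There is an infinite $p$-group with property \textup{(T)} for which
positive naive entropy implies Li--Yorke chaos along every infinite subset.
\item There is a residually finite $p$-group that has a thin subset.
\end{enumerate}
\end{theorem}

We now turn to invariant measures. An infinite set $S=\{s_1,s_2,\dots\}$,
listed without repetition, is a \emph{Leinert set} if
\begin{equation}\label{eq:leinert}
 s_{i_1}s_{i_2}^{-1}s_{i_3}s_{i_4}^{-1}\cdots s_{i_{2k-1}}s_{i_{2k}}^{-1}\neq e
\end{equation}
whenever $k\geq1$ and consecutive indices are distinct. The set
$\{a^nba^{-n}:n\geq1\}$ in the free group on $a,b$ is an example.

\begin{theorem}\label{thm:extension}
Let $S\subseteq G$ be a Leinert set. Every $G$-system $X$ has an extension
$\widetilde X\to X$ such that $\widetilde X$ has no proximal pair along $S$
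and every invariant measure on $X$ lifts to an invariant measure on
$\widetilde X$.

In particular, some $G$-system with no proximal pair along $S$ carries an
ergodic, essentially free invariant measure that has a Bernoulli factor, and
hence positive naive measure entropy.
\end{theorem}

So Rokhlin entropy cannot be replaced by naive measure entropy in
\cite[Theorem~1.3]{Liu}, for any group containing a non-abelian free
subgroup. By that theorem, all essentially free invariant measures on
$\widetilde X$ have zero Rokhlin entropy. For these groups,
Theorem~\ref{thm:extension} is therefore a topological strengthening of
Bowen's theorem on zero entropy extensions \cite{Bowen}, from which we
borrow the idea of an inverse limit of algebraic extensions.

For hyperbolic groups, and in particular for free groups of finite rank, the
two sides fit together as follows.

\begin{theorem}\label{thm:hyperbolic}
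Let $G$ be a hyperbolic group and let $S\subseteq G$ be infinite. The
following are equivalent.
\begin{enumerate}
\item $S$ is covered by finitely many cosets of cyclic subgroups.
\item Every $G$-system of positive naive entropy is Li--Yorke chaotic along
every infinite subset of $S$.
\item $S$ contains no Leinert set.
\end{enumerate}
\end{theorem}

\subsection*{Organization of the paper}
Notation and two facts about compact families are in Section~\ref{sec:pre}.
Section~\ref{sec:tilt} contains the tilting argument, from which
Section~\ref{sec:proofs} deduces Theorems~\ref{thm:structure}
and~\ref{thm:criterion}. In Section~\ref{sec:applications} we give tests for
thinness, treat sofic entropy, and construct the two groups of
Theorem~\ref{thm:groups}. Theorems~\ref{thm:extension}
and~\ref{thm:hyperbolic} are proved in Section~\ref{sec:extension}.

\section{Preliminaries}\label{sec:pre}

The group $G$ is always countably infinite, with identity $e$. We write
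$s\to\infty$ when $s$ leaves every finite set. Subsets of a countable set
are identified with their indicator functions.

\subsection{Dynamical systems and naive entropy}
A \emph{$G$-system} is a nonempty compact metrizable space $X$ with an
action of $G$ by homeomorphisms, and $\rho$ denotes a compatible metric. The
group acts on the compact space $\Prob(X)$ of Borel probability measures by
pushforward. For a finite open cover $\cU$, put
$\cU^F=\bigvee_{s\in F}s^{-1}\cU$ and
\[
 \hnv(\cU)=\inf_F\frac1{|F|}\log N(\cU^F).
\]
Here $F$ ranges over the nonempty finite subsets of $G$, and $N$ is the
least size of a subcover. The \emph{naive entropy} of the system is
$\sup_{\cU}\hnv(\cU)$ \cite{Burton}. The naive entropy of an invariant
measure is defined in the same way, with finite Borel partitions and Shannon
entropy. Neither quantity decreases on passing to an extension. For amenable
groups they agree with the classical entropies \cite{DFR}.

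On a product $A^G$ we use the shift $(gx)(h)=x(hg)$. Thus
$g\one_B=\one_{Bg^{-1}}$ in $\{0,1\}^G$.

We use Mycielski's theorem \cite{Myc} in the following form. Let $P$ be a
nonempty perfect compact metrizable space and let $R_n\subseteq P^{r_n}$,
$n\in\N$, be dense open sets. Then there is a Cantor set $K\subseteq P$ such
that, for each $n$, every $r_n$-tuple of pairwise distinct points of $K$
lies in $R_n$.

\subsection{Compact families}
The first lemma is due to Pt\'ak \cite{Ptak}.

\begin{lemma}\label{lem:ptak}
Let $\cK$ be a compact family on $\N$ and let $\varepsilon>0$. There is a
finitely supported probability vector $w$ on $\N$ with $w(K)<\varepsilon$
for all $K\in\cK$.
\end{lemma}

\begin{proof}
The functions $K\mapsto\one_K(j)$ tend to zero pointwise on $\cK$ as
$j\to\infty$, hence weakly in $C(\cK)$. By Mazur's theorem some convex
combination of them has norm less than $\varepsilon$.
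\end{proof}

\begin{lemma}\label{lem:amplify}
If $S$ is thin and $\varepsilon>0$, then Definition~\ref{def:thin} holds
with $c=1-\varepsilon$ for a suitable compact family.
\end{lemma}

\begin{proof}
Let $c$ and $\cK$ be as in the definition, and choose $m$ with
$(1-c)^m\leq\varepsilon$. The unions of $m$ members of $\cK$ form a compact
family, since taking unions is continuous. Given $F$, apply the definition
$m$ times, each time to the part of $F$ not yet selected. The union of the
selected sets has at least $(1-(1-c)^m)|F|$ elements.
\end{proof}

\section{Gaussian tilting and admissible sets}\label{sec:tilt}

In this section we attach to a $G$-system a family of sets of times, the
admissible sets. We show that positive naive entropy makes them abundant,
and that each infinite one carries a mixing property.

\subsection{The tilting lemma}

\begin{lemma}\label{lem:tilt}
Let $\kappa,\eta>0$ and $n\geq1$, and put
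$c=\eta^2(1-e^{-\kappa/2})/4$. Let $E$ be a finite subset of a real Hilbert
space $\mathcal H$ with $|E|\geq e^{\kappa n}$. Suppose that
$\|v\|^2\leq n$ and $\|v-v'\|^2\geq\eta^2n$ for all distinct $v,v'\in E$.
Then there is a probability measure $\theta$ on $E$, with mean $\bar v$,
such that
\[
 \Var_\theta\langle u,\cdot\rangle\leq\frac{\|u\|^2}{\kappa}
 \quad\text{for all }u\in\mathcal H,
 \qquad
 \int\|v-\bar v\|^2\,d\theta(v)\geq2cn.
\]
\end{lemma}

\begin{proof}
On the finite-dimensional span $L$ of $E$, consider
\[
 Z(y)=\sum_{v\in E}\exp\Bigl(-\frac\kappa2\|v-y\|^2\Bigr).
\]
This function tends to zero at infinity, so it attains its maximum at some
$y\in L$. Put $\theta(\{v\})=Z(y)^{-1}\exp(-\frac\kappa2\|v-y\|^2)$. For
$u\in L$,
\[
 0\geq\frac{d^2}{dt^2}\Big|_{t=0}\log Z(y+tu)
 =\kappa^2\Var_\theta\langle u,\cdot\rangle-\kappa\|u\|^2.
\]
This is the first inequality for $u\in L$. The general case follows by
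projecting $u$ onto $L$.

Since $Z(y)\geq Z(0)\geq|E|e^{-\kappa n/2}\geq e^{\kappa/2}$, every atom of
$\theta$ has mass at most $e^{-\kappa/2}$. Therefore
\[
 \int\|v-\bar v\|^2\,d\theta
 =\frac12\iint\|v-v'\|^2\,d\theta\,d\theta
 \geq\frac12(1-e^{-\kappa/2})\eta^2n=2cn.\qedhere
\]
\end{proof}

\subsection{Admissible sets}
Fix a $G$-system $X$ and a sequence $(f_k)_{k\geq1}$ dense in the unit ball
of $C(X,\mathbb R)$. The map
\[
 \varphi:X\to\ell^2(\N),\qquad\varphi(x)=(2^{-k}f_k(x))_{k\geq1},
\]
is continuous and injective, and $\|\varphi\|\leq1$. Hence
$d(x,x')=\|\varphi(x)-\varphi(x')\|$ is a compatible metric. For
$\theta\in\Prob(X)$ put
\[
 V(\theta)=\int\Bigl\|\varphi-\int\varphi\,d\theta\Bigr\|^2d\theta
 =\frac12\iint d(x,x')^2\,d\theta(x)\,d\theta(x').
\]
The function $V:\Prob(X)\to[0,1]$ is continuous and vanishes on Dirac
measures.

\begin{definition}\label{def:admissible}
Let $\kappa,c>0$. A set $J\subseteq G$ is \emph{$(\kappa,c)$-admissible} if
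there is $\theta\in\Prob(X)$ such that
\begin{equation}\label{eq:bessel}
 \Var_\theta\Bigl(\sum_{s\in J}\langle u_s,\varphi\circ s\rangle\Bigr)
 \leq\frac1\kappa\sum_{s\in J}\|u_s\|^2
\end{equation}
for every finitely supported family $(u_s)_{s\in J}$ in $\ell^2(\N)$, and
\begin{equation}\label{eq:spread}
 V(s\theta)\geq c\qquad\text{for every }s\in J.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:family}
The $(\kappa,c)$-admissible sets form a closed hereditary subset of $2^G$
that is invariant under right translations.
\end{lemma}

\begin{proof}
Heredity is clear. If $\theta$ works for $J$, then $g^{-1}\theta$ works for
$Jg$. Suppose that $J_n\to J$ and that $\theta_n$ works for $J_n$. Each
instance of \eqref{eq:bessel} or \eqref{eq:spread} for $J$ involves finitely
many elements of $J$, and these lie in $J_n$ for large $n$. Each instance is
also a closed condition on the measure. So any limit point of $(\theta_n)$
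works for $J$.
\end{proof}

\begin{proposition}\label{prop:dense}
If $X$ has positive naive entropy, there are $\kappa,c>0$ such that every
finite $F\subseteq G$ has a $(\kappa,c)$-admissible subset $J$ with
$|J|\geq c|F|$.
\end{proposition}

\begin{proof}
Choose $\cU$ with $\hnv(\cU)=2\kappa>0$, and $r>0$ such that every open
$d$-ball of radius $r$ lies in a member of $\cU$. Choose $\gamma\in(0,1)$
with $\gamma\log(1/\gamma)+\gamma|\cU|\leq\kappa$, and put
$\eta=r\sqrt\gamma$. Let $c$ be as in Lemma~\ref{lem:tilt}.

Let $|F|=n\geq1$, and put $v(x)=(\varphi(sx))_{s\in F}\in\ell^2(\N)^F$. Let
$E\subseteq X$ be maximal subject to $\|v(x)-v(x')\|^2\geq\eta^2n$ for
distinct $x,x'\in E$. It is finite by compactness. For each $x\in X$ there
is $y\in E$ with $\sum_{s\in F}d(sx,sy)^2<\eta^2n$. Then $d(sx,sy)<r$ for
all but at most $\gamma n$ elements $s\in F$. For the non-exceptional $s$,
the point $sx$ lies in a member of $\cU$ that depends only on $sy$. Hence
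\[
 e^{2\kappa n}\leq N(\cU^F)
 \leq|E|\sum_{k\leq\gamma n}\binom nk|\cU|^k
 \leq|E|\,\gamma^{-\gamma n}(1+\gamma|\cU|)^n
 \leq|E|e^{\kappa n}.
\]
Thus Lemma~\ref{lem:tilt} applies to $v(E)$. Regard the resulting measure
$\theta$ as a measure on $E\subseteq X$. It satisfies \eqref{eq:bessel} on
all of $F$, and $\sum_{s\in F}V(s\theta)\geq2cn$. Since $V\leq1$, the set
$J=\{s\in F:V(s\theta)\geq c\}$ has at least $cn$ elements.
\end{proof}

\subsection{Mixing along an admissible set}
For a Borel set $B$ with $\theta(B)>0$, write $\theta_B$ for the normalized
restriction of $\theta$ to $B$.

\begin{lemma}\label{lem:mixing}
Let $J$ be an infinite $(\kappa,c)$-admissible set, with measure $\theta$.
There are distinct $s_1,s_2,\ldots\in J$ and $\nu\in\Prob(X)$ such that
$V(\nu)\geq c$ and
\[
 s_i\theta_B\longrightarrow\nu
 \qquad\text{for every Borel set $B$ with }\theta(B)>0.
\]
Moreover, $\theta$ is nonatomic.
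\end{lemma}

\begin{proof}
Choose distinct $s_i\in J$ such that $s_i\theta$ converges, say to $\nu$.
Then $V(\nu)\geq c$ by \eqref{eq:spread}. Fix $k$ and put
$g_i=f_k\circ s_i-\int f_k\circ s_i\,d\theta$. Apply \eqref{eq:bessel} to
multiples of the $k$th basis vector. This gives
\[
 \Bigl\|\sum_ia_ig_i\Bigr\|_{L^2(\theta)}^2\leq\frac{4^k}\kappa\sum_ia_i^2
\]
for all finitely supported real sequences $(a_i)$. By duality,
$\sum_i\langle g_i,\one_B\rangle^2<\infty$. Hence
\[
 \int f_k\,d(s_i\theta_B)-\int f_k\,d(s_i\theta)
 =\frac{\langle g_i,\one_B\rangle}{\theta(B)}\longrightarrow0.
\]
As $k$ is arbitrary, $s_i\theta_B\to\nu$. If $B$ were a single atom, $\nu$
would be a limit of Dirac measures, contrary to $V(\nu)\geq c$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:structure} and~\ref{thm:criterion}}
\label{sec:proofs}

\subsection{Scrambled sets along admissible sets}

\begin{proposition}\label{prop:chaos}
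For each $c>0$ there is $\delta>0$ such that, for every $\kappa>0$, every
infinite $(\kappa,c)$-admissible set $J$ satisfies the conclusion of
Theorem~\ref{thm:structure}\,\textup{(ii)}.
\end{proposition}

\begin{proof}
Choose $\delta>0$ such that $\rho(y,y')\leq\delta$ implies
$d(y,y')^2<2c$. Take $\theta$, $\nu$ and $(s_i)$ from
Lemma~\ref{lem:mixing}, and put $P=\supp\theta$ and $Q=\supp\nu$. The set
$P$ is perfect because $\theta$ is nonatomic. Since $V(\nu)\geq c$, there
are $y,y'\in Q$ with $d(y,y')^2\geq2c$, so that $\rho(y,y')>\delta$.

Fix a countable base of $X$. For $r,N\geq1$ and basic open sets
$W_1,\dots,W_r$ meeting $Q$, consider the open set
\[
 \bigcup_{i\geq N}\{(x_1,\dots,x_r)\in P^r:s_ix_j\in W_j
 \text{ for }1\leq j\leq r\}.
\]
It is dense in $P^r$. Indeed, let $B_1,\dots,B_r$ be nonempty relatively
open subsets of $P$. They have positive $\theta$-measure, and so
\[
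 \liminf_{i\to\infty}\theta_{B_j}(s_i^{-1}W_j)\geq\nu(W_j)>0
 \qquad(1\leq j\leq r).
\]
For all large $i$, therefore, every $B_j$ meets $s_i^{-1}W_j$.

Mycielski's theorem, applied to these countably many sets, gives a Cantor
set $K\subseteq P$ with the required approximation property. Taking the
targets $(y,y)$ and $(y,y')$ shows that $K$ is $\delta$-scrambled along $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $\kappa$ and $c$ from Proposition~\ref{prop:dense}, and let $\cJ$ be
the family of $(\kappa,c)$-admissible sets. Lemma~\ref{lem:family} and
Propositions~\ref{prop:dense} and~\ref{prop:chaos} give all the assertions.
\end{proof}

\subsection{The criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
(i)$\Rightarrow$(ii). Let $X$ have positive naive entropy, and take $c$,
$\delta$ and $\cJ$ from Theorem~\ref{thm:structure}. The family
$\cK=\{J\in\cJ:J\subseteq S\}$ is closed and hereditary. It contains
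$Jg\cap S$ for all $J\in\cJ$ and $g\in G$. If all its members were finite,
Theorem~\ref{thm:structure}\,(i) would show that $S$ is thin. So $S$
contains an infinite member of $\cJ$. A Cantor set that is
$\delta$-scrambled along this subset is $\delta$-scrambled along $S$, and
$\delta$ was chosen without reference to $S$.

The implication (ii)$\Rightarrow$(iii) is trivial. It remains to prove the
last assertion, which also gives (iii)$\Rightarrow$(i). The construction is
modeled on \cite[Section~6]{Liu}.

Let $S$ be thin and enumerate $G=\{h_1,h_2,\dots\}$. By
Lemma~\ref{lem:amplify} there are compact families $\cK_j$ on $S$ for which
Definition~\ref{def:thin} holds with $c=1-2^{-j-1}$. Put
\[
 X=\{\one_A:h_j^{-1}Ag\cap S\in\cK_j\text{ for all }j\geq1,\ g\in G\}.
\]
This set is closed, shift invariant and hereditary.

Let $F\subseteq G$ be finite. For each $j$ choose $J_j\subseteq h_j^{-1}F$
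that omits at most $2^{-j-1}|F|$ points and satisfies $J_jg\cap S\in\cK_j$
for all $g$. Then $A=\bigcap_jh_jJ_j$ is a subset of $F$ with
$|A|\geq|F|/2$, and $\one_A\in X$. By heredity all patterns on $A$ occur in
$X$. If $\cU$ is the partition by the coordinate at $e$, it follows that
$N(\cU^F)\geq2^{|F|/2}$. So $X$ has positive naive entropy.

Finally, let $\one_A\in X$. We have $(s\one_A)(h_j)=1$ exactly when
$s\in h_j^{-1}A$, and this holds for only finitely many $s\in S$. Hence
$s\one_A\to\boldsymbol0$ along $S$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Tests for thinness}
For finite $T,A,B\subseteq G$, let $m_T(A,B)$ be the largest size of a
matching between $A$ and $B$ that consists of pairs $(a,ta)$ with $t\in T$.

\begin{proposition}\label{prop:matching}
Let $T_1,T_2,\ldots$ be pairwise disjoint finite subsets of $S$ and let
$\gamma>0$. Suppose that for every finitely supported probability vector $w$
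on $\N$ there are finite sets $A,B\subseteq G$ with
\[
 \sum_jw_j\,m_{T_j}(A,B)\geq\gamma(|A|+|B|)>0.
\]
Then $S$ is not thin.
\end{proposition}

\begin{proof}
Suppose that $S$ is thin, and take $\cK$ from Lemma~\ref{lem:amplify} with
$\varepsilon=\gamma$. The sets $\{j:T_j\cap K\neq\emptyset\}$, $K\in\cK$,
form a compact family on $\N$. By Lemma~\ref{lem:ptak} there is $w$ giving
each of them mass less than $\gamma$. Take $A,B$ for this $w$, and note that
$A\neq\emptyset$. Choose $J\subseteq B$ with $|B\setminus J|\leq\gamma|B|$
and $Jg\cap S\in\cK$ for all $g$. Deleting a point of $B$ destroys at most
one edge of a matching. Therefore
\[
 \gamma|A|\leq\sum_jw_j\,m_{T_j}(A,J)
 \leq\sum_{a\in A}w\bigl(\{j:T_j\cap Ja^{-1}\neq\emptyset\}\bigr)
 <\gamma|A|,
\]
a contradiction.
\end{proof}

Let $\lambda$ denote the left regular representation of $G$.

\begin{corollary}\label{cor:notthin}
In each of the following cases $S$ is not thin.
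\begin{enumerate}
\item $\lambda(s)$ does not tend weakly to $0$ in the Banach space
$C^*_r(G)$ as $S\ni s\to\infty$.
\item $S$ meets a coset of an amenable subgroup in an infinite set.
\item $S=G$.
\item $G$ is free on $a,b$, and $S$ is the set of finite subwords of an
infinite word $\omega\in\{a,b\}^{\N}$.
\end{enumerate}
\end{corollary}

\begin{proof}
In cases (i) and (ii) there are $\beta>0$ and distinct $s_j\in S$ such that
$\|\sum_jw_j\lambda(s_j)\|\geq\beta$ for all finitely supported probability
vectors $w$. In (i), take a functional of norm one whose real part is at
least $\beta$ on infinitely many $\lambda(s)$. In (ii), F\o lner sets of the
subgroup give $\beta=1$.

Given $w$, choose nonnegative finitely supported unit vectors
$\xi,\zeta\in\ell^2(G)$ with
$\sum_{j,g}w_j\xi(g)\zeta(s_jg)\geq\beta/2$. Write each product
$\xi(g)\zeta(s_jg)$ as the minimum times the maximum of its factors. Since
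$\sum_{j,g}w_j\max\{\xi(g),\zeta(s_jg)\}^2\leq2$, the Cauchy--Schwarz
inequality gives
\[
 \sum_{j,g}w_j\min\{\xi(g),\zeta(s_jg)\}^2\geq\beta^2/8.
\]
With $A_t=\{\xi^2>t\}$ and $B_t=\{\zeta^2>t\}$, this reads
\[
 \int_0^\infty\sum_jw_j|s_jA_t\cap B_t|\,dt
 \geq\frac{\beta^2}{16}\int_0^\infty(|A_t|+|B_t|)\,dt.
\]
So Proposition~\ref{prop:matching} applies with $T_j=\{s_j\}$ and
$\gamma=\beta^2/16$.

(iii) Put $F_0=\{e\}$. Inductively choose
$g_j\notin F_{j-1}^{-1}F_{j-1}$ such that
$T_j=\{ug_ju^{-1}:u\in F_{j-1}\}$ is disjoint from $T_1,\dots,T_{j-1}$. Only
finitely many elements are excluded. Put $F_j=F_{j-1}\cup F_{j-1}g_j$. Then
$F_L$ consists of the $2^L$ distinct products
$g_1^{\epsilon_1}\cdots g_L^{\epsilon_L}$ with $\epsilon_j\in\{0,1\}$.
Changing $\epsilon_j$ from $0$ to $1$ is left multiplication by an element
of $T_j$. Hence $m_{T_j}(F_L,F_L)\geq|F_L|/2$ for $j\leq L$, and we may take
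$\gamma=1/4$.

(iv) Let $T_j$ be the set of subwords of length $j$, and put
$p_i=(\omega_1\cdots\omega_i)^{-1}$. Then
$p_i=\omega_{i+1}\cdots\omega_{i+j}\,p_{i+j}$. For
$A=B=\{p_1,\dots,p_N\}$ we get $m_{T_j}(A,B)\geq N-j$. Taking $N$ large, we
may again use $\gamma=1/4$.
\end{proof}

With Theorem~\ref{thm:criterion}, case (ii) recovers \cite[Theorem~1.1]{HLY}
and case (iii) recovers \cite[Theorem~1.1]{LR}. If $\omega$ is cube-free, as
the Thue--Morse word is, then the set in (iv) meets every coset of a cyclic
subgroup in a finite set. Chaos along this set is thus not inherited from an
amenable subgroup.

In the other direction we have the following test.

\begin{lemma}\label{lem:sparse}
Let $S\subseteq G$ be infinite and $D\geq1$. Suppose that
\[
 |\{(s,a)\in S\times A:sa\in B\}|\leq D(|A|+|B|)
\]
for all finite $A,B\subseteq G$. Then $S$ is thin.
\end{lemma}

\begin{proof}
Enumerate $S=\{t_1,t_2,\dots\}$ and put $M_n=2^{n+2}D$. The sets
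$K\subseteq S$ such that $|K|<M_n$ whenever $t_n\in K$ form a compact family
$\cK$. Given a finite set $F$, put $A_n=\{a\in G:|Sa\cap F|\geq M_n\}$.
Every finite $A\subseteq A_n$ satisfies $M_n|A|\leq D(|A|+|F|)$, so
$|A_n|\leq2^{-n-1}|F|$. Hence $J=F\setminus\bigcup_nt_nA_n$ has at least
$|F|/2$ elements. If $t_n\in Ja^{-1}$, then $a\notin A_n$, and so
$|Ja^{-1}\cap S|<M_n$. Thus $Ja^{-1}\cap S\in\cK$ for every $a\in G$.
\end{proof}

\subsection{Positive sofic entropy}
Sofic entropy is insensitive to thinness because it supplies an invariant
distribution on the measures $\theta$. Together with
Proposition~\ref{prop:chaos}, the next statement gives another proof of
\cite[Theorem~1.1]{Liu}. It uses neither the variational principle nor the
relative mixing theorem of Hayes \cite{Hayes}.

\begin{proposition}\label{prop:sofic}
Suppose that $(X,G)$ has positive topological entropy with respect to a
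sofic approximation $(\sigma_i:G\to\operatorname{Sym}(n_i))_i$. There are
$\kappa,c>0$ such that every infinite $S\subseteq G$ has an infinite
$(\kappa,c)$-admissible subset.
\end{proposition}

\begin{proof}
Use the definition of sofic entropy by $\ell^2$-separated sets
\cite[Chapter~10]{KLbook}, with the metric $d$. After passing to a
subsequence, we find $\kappa,\eta>0$ and finite sets $E_i$ of maps
$\psi:\{1,\dots,n_i\}\to X$ such that $|E_i|\geq e^{\kappa n_i}$, distinct
$\psi,\psi'\in E_i$ satisfy $\sum_kd(\psi(k),\psi'(k))^2\geq\eta^2n_i$, and
\[
 \max_{\psi\in E_i}\frac1{n_i}\sum_k
 d\bigl(g\psi(k),\psi(\sigma_i(g)k)\bigr)^2\longrightarrow0
 \qquad(g\in G).
\]
Lemma~\ref{lem:tilt}, applied to the vectors $(\varphi(\psi(k)))_k$, gives
measures $\theta_i$ on $E_i$. Let $\theta_{i,k}\in\Prob(X)$ be the law of
$\psi(k)$ under $\theta_i$, and let $\mathbb P$ be a limit point of
$n_i^{-1}\sum_k\delta_{\theta_{i,k}}$. Then $\int V\,d\mathbb P\geq2c$.

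Fix a finite $F\subseteq G$. For all but $o(n_i)$ indices $k$, the points
$\sigma_i(g)k$, $g\in F$, are distinct, and the $\theta_i$-mean of
$d(g\psi(k),\psi(\sigma_i(g)k))^2$ is $o(1)$ for each $g\in F$. It follows
that $\mathbb P$ is $G$-invariant. It also follows that, for fixed
$(u_s)_{s\in F}$, these measures $\theta_{i,k}$ satisfy \eqref{eq:bessel} up
to $o(1)$. Testing on a countable dense set of families $(u_s)$, we see that
$\mathbb P$-almost every $\theta$ satisfies \eqref{eq:bessel} with $J=G$.

Finally, $\mathbb P\{\theta:V(s\theta)\geq c\}\geq c$ for every $s$. So with
probability at least $c$ we have $V(s\theta)\geq c$ for infinitely many
$s\in S$.
\end{proof}

\subsection{Two torsion groups}
We prove parts (i) and (ii) of Theorem~\ref{thm:groups}. The two inclusions
in its first sentence follow from Corollary~\ref{cor:notthin}\,(ii), and
from Theorems~\ref{thm:criterion} and~\ref{thm:extension} applied to a full
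shift.

For (i) we use Golod's method of making many finitely generated subgroups
finite; closely related constructions appear in \cite{EJ} and
\cite[Proposition~C.6]{EGS}. Let $\Phi$ be the free group of rank two, let
$\deg$ be the degree for its Zassenhaus $p$-filtration, and put
$W(f)=(3/4)^{\deg f}$, with $W(e)=0$. Then $W(f)<1$ for all $f$, the sets
$\{f:\deg f\geq n\}$ are normal subgroups of finite index, and
\[
 W([f,g])\leq W(f)W(g),\qquad W(f^p)\leq W(f)^p.
\]
For $R\subseteq\Phi$ write $W(R)=\sum_{f\in R}W(f)$. If $W(R)<1/2$, then
$1-2\cdot\frac34+W(R)<0$, so the quotient of $\Phi$ by the relators $R$ is a
Golod--Shafarevich group. By a theorem of Ershov \cite[Theorem~1.1]{Ershov},
every such group has an infinite quotient with property (T).

\begin{proof}[Proof of Theorem~\ref{thm:groups}\,\textup{(i)}]
List the finite sets $Y\subseteq\Phi$ with $W(Y)<1$ as $Y_1,Y_2,\ldots$. Let
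$R_j$ consist of the left-normed commutators of length $N_j$ in elements of
$Y_j$, together with the powers $y^{p^{N_j}}$, $y\in Y_j$. For $N_j$ large,
\[
 W(R_j)\leq W(Y_j)^{N_j}+\sum_{y\in Y_j}W(y)^{p^{N_j}}\leq2^{-j-2}.
\]
Hence the quotient of $\Phi$ by $\bigcup_jR_j$ has an infinite quotient $G$
with property (T). In $G$, each $Y_j$ generates a nilpotent group with
finitely many generators of $p$-power order, that is, a finite $p$-group.
Every singleton is among the $Y_j$, so $G$ is a $p$-group.

Let $S\subseteq G$ be infinite, and lift it to $\Phi$. The terms of the
filtration have finite index, so a diagonal argument gives lifts
$f_1,f_2,\ldots$ of distinct elements of $S$ with
$W(f_n^{-1}f_{n+1})\leq2^{-n-1}$. Any finitely many of the elements
$f_n^{-1}f_{n+1}$ form one of the sets $Y_j$. Their images therefore
generate a locally finite subgroup $H\leq G$. The images of all the $f_n$
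lie in a single left coset of $H$. By Corollary~\ref{cor:notthin}\,(ii), $S$
is not thin, and Theorem~\ref{thm:criterion} applies.
\end{proof}

For (ii) we use the presentations with large $p$-power relators of
Schlage-Puchta \cite{SP}; see also Osin \cite{Osin}.

\begin{proof}[Proof of Theorem~\ref{thm:groups}\,\textup{(ii)}]
Now let $\Phi$ be the free group on $x_1,x_2,\ldots$, list its nontrivial
elements as $r_1,r_2,\ldots$, and let $R$ be the normal closure of the
elements $r_j^{p^{j+1}}$. Let $G$ be the quotient of $\Phi/R$ by the
intersection of all its normal subgroups of finite $p$-power index. This is
a residually finite $p$-group. Let $s_n$ be the image of $x_n$. The Cayley
graph of $G$, or of a quotient of $G$, has an edge from $g$ to $s_ng$ for
each pair $(g,n)$.

Let $Q$ be a finite quotient of $G$. In the space of $\mathbb F_p$-valued
$1$-chains of its Cayley graph, let $Z_Q$ be the span of the closed paths
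labeled by the words $r_j^{p^{j+1}}$. If $r_j$ has order less than $p^{j+1}$
in $Q$, these paths are zero modulo $p$. Otherwise they define at most
$|Q|/p^{j+1}$ different chains. Hence
\begin{equation}\label{eq:dim}
 \dim Z_Q\leq|Q|\sum_{j\geq1}p^{-j-1}\leq|Q|/2.
\end{equation}

Every closed path whose label is trivial in $G$ lies in $Z_Q$. To see this,
let $N$ be the kernel of $\Phi\to Q$. Then $N/[N,N]N^p$ is the cycle space
of the Cayley graph of $Q$, and the image of $R$ in it is $Z_Q$. The group
$\Phi/[N,N]N^pR$ has an elementary abelian normal $p$-subgroup of finite
$p$-power index. So it is residually a finite $p$-group, and hence a
quotient of $G$. Thus words that are trivial in $G$ lie in $[N,N]N^pR$.

We claim that every nonempty finite subgraph $\Lambda$ of the Cayley graph
of $G$ has a vertex incident with at most $8$ of its edges. Suppose not, and
let $v$ be the number of vertices of $\Lambda$. Choose $Q$ into which these
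vertices inject. The right translates of $\Lambda$ are then subgraphs of the
Cayley graph of $Q$, and their cycle spaces lie in $Z_Q$.

We select translates one at a time. As long as those already selected cover
at most half of $Q$, averaging gives a translate with at least $v/2$
uncovered vertices. These vertices are incident with at least $9v/4$ edges
of the translate, and none of these edges belongs to an earlier translate.
The cycle space of the translate has codimension at most $v$ in its space of
chains. So its projection to the new edges has dimension at least $5v/4$,
and the sum of the selected cycle spaces gains at least $5v/4$ dimensions.
There are at least $|Q|/(2v)$ steps. Hence $\dim Z_Q\geq5|Q|/8$, contrary to
\eqref{eq:dim}.

By the claim and induction, a finite subgraph with $v$ vertices has at most
$8v$ edges. In particular each element of $G$ equals $s_n$ for only finitely
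many $n$, so $S=\{s_n:n\geq1\}$ is infinite. Moreover, $S$ satisfies the
hypothesis of Lemma~\ref{lem:sparse} with $D=8$. Thus $S$ is thin.
\end{proof}

\section{Counterexamples with invariant measures}\label{sec:extension}

\subsection{Extensions without proximal pairs}
Let $S=\{s_1,s_2,\dots\}$ be a Leinert set. We store each point as a sum of
two shares, in such a way that it can be recovered from the shares read
along any infinite subset of $S$. The Leinert condition makes the resulting
equations solvable.

\begin{lemma}\label{lem:forest}
Consider the graph with vertex set $\{0,1,2,\dots\}\times G$ that has, for
each $g\in G$ and $1\leq n<m$, an edge joining $(0,s_ng)$ to $(n,s_mg)$.
This graph is a forest.
\end{lemma}

\begin{proof}
An edge at $(0,h)$ is determined by its parameters $(n,m)$, and an edge at
$(n,h)$, $n\geq1$, is determined by $m$. Every edge has exactly one endpoint
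in $\{0\}\times G$. So a cycle consists of $k\geq1$ excursions of length two
from this set. The $j$th excursion uses edges with parameters $(n_j,m_j)$
and $(n_j,m_j')$, where $m_j\neq m_j'$. It leads from some $(0,h)$ to
$(0,w_jh)$, where
\[
 w_j=s_{n_j}s_{m_j'}^{-1}s_{m_j}s_{n_j}^{-1}.
\]
We have $w_k\cdots w_1=e$, and $(n_{j+1},m_{j+1})\neq(n_j,m_j')$ for $j<k$.
Cancel the pair $s_{n_{j+1}}^{-1}s_{n_j}$ whenever $n_{j+1}=n_j$. The
letters that become adjacent are $s_{m_{j+1}}$ and $s_{m_j'}^{-1}$, and
their indices differ. What remains is a nonempty word of the form
\eqref{eq:leinert} with consecutive indices distinct, a contradiction.
\end{proof}

Let $A$ be a compact metrizable abelian group on which $G$ acts by
automorphisms. Let $A^\sharp$ be the group of all tuples
$(a,y_0,y_1,\dots)$, with $a\in A$ and $y_n\in A^G$, such that
\begin{equation}\label{eq:shares}
 ga=y_0(s_ng)+y_n(s_mg)\qquad(g\in G,\ 1\leq n<m).
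\end{equation}
Let $G$ act on the coordinate $a$ by the given action and on each $y_n$ by
the shift. The equations \eqref{eq:shares} are preserved. So $A^\sharp$ is
again a compact metrizable abelian group with an action by automorphisms.

\begin{lemma}\label{lem:sharp}
The projection $A^\sharp\to A$ is surjective. If $z\in A^\sharp$ and
$s_iz\to0$ as $i\to\infty$ in some infinite set $I\subseteq\N$, then $z$
projects to $0$.
\end{lemma}

\begin{proof}
Fix $a$, and regard $y_n(h)$ as a label at the vertex $(n,h)$. The equations
\eqref{eq:shares} prescribe the sum of the two labels on each edge of the
forest in Lemma~\ref{lem:forest}. We solve them by labeling one vertex of
each component by $0$ and proceeding outwards.

Now let $z=(a,y_0,y_1,\dots)$ be as in the second assertion. For each
$n\geq0$ we have $y_n(s_i)=(s_iy_n)(e)\to0$ along $I$. By
\eqref{eq:shares}, $a=y_0(s_n)+y_n(s_m)$ for $1\leq n<m$. Letting
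$m\to\infty$ in $I$ gives $a=y_0(s_n)$ for every $n\geq1$. Letting
$n\to\infty$ in $I$ then gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
Choose an embedding $\iota:X\to\mathbb T^{\N}$. The map
$x\mapsto(\iota(gx))_{g\in G}$ identifies $X$ with a subsystem of the shift
on $A_0=(\mathbb T^{\N})^G$. Put $A_{j+1}=A_j^\sharp$ and
$\widetilde A=\varprojlim A_j$. By Lemma~\ref{lem:sharp}, the projection
$\pi:\widetilde A\to A_0$ is a surjective equivariant homomorphism. Put
$\widetilde X=\pi^{-1}(X)$.

Suppose that $x,x'\in\widetilde X$ satisfy $\rho(s_ix,s_ix')\to0$ along an
infinite set of indices. Then $z=x-x'$ satisfies $s_iz\to0$ along that set.
Apply Lemma~\ref{lem:sharp} to the coordinate of $z$ in $A_{j+1}$. It shows
that the coordinate of $z$ in $A_j$ vanishes, for every $j$. Hence $x=x'$,
and there is no proximal pair along $S$.

For $a\in A_0$, let $\tau_a$ be the translate of the Haar measure of
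$\ker\pi$ to the coset $\pi^{-1}(a)$. The map $a\mapsto\tau_a$ is continuous
and $g\tau_a=\tau_{ga}$. If $\mu$ is an invariant measure on $X$, then
$\int\tau_a\,d\mu(a)$ is an invariant measure on $\widetilde X$ that
projects to $\mu$.

For the last assertion, take $X=\{0,1\}^G$ with the uniform Bernoulli
measure $\mu$. Since $\mu$ is ergodic, almost every ergodic component of its
lift projects to $\mu$. Such a component is essentially free because $\mu$
is, and its naive entropy is at least $\log2$.
\end{proof}

\begin{remark}
If $X$ is minimal, then any minimal subset of $\widetilde X$ is a minimal
extension of $X$ with no proximal pair along $S$. So minimality does not
restore chaos along $S$ either. We do not know whether every thin set admits
a counterexample with an invariant measure of positive naive entropy.
\end{remark}

\subsection{Hyperbolic groups}
We need three standard facts about an infinite hyperbolic group $G$
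\cite{GH,Tukia}. The stabilizer of a point of $\partial G$ is finite or
virtually cyclic. Every element $g$ of infinite order lies in a virtually
cyclic subgroup $E(g)$ that contains all virtually cyclic subgroups
containing $g$. Every sequence of distinct elements has a subsequence
$(t_n)$ for which there are $\xi,\eta\in\partial G$ such that $t_n\to\xi$
uniformly on compact subsets of $\partial G\setminus\{\eta\}$.

\begin{proof}[Proof of Theorem~\ref{thm:hyperbolic}]
If (i) holds, every infinite subset of $S$ meets a coset of a cyclic
subgroup in an infinite set. So (ii) follows from
Corollary~\ref{cor:notthin}\,(ii) and Theorem~\ref{thm:criterion}.
Theorem~\ref{thm:extension} gives (ii)$\Rightarrow$(iii). Now suppose that
(i) fails. We construct a Leinert subset of $S$.

A coset of a virtually cyclic subgroup is a finite union of cosets of cyclic
subgroups. So we can choose distinct $t_1,t_2,\ldots\in S$ such that
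$t_n\notin t_iE(t_i^{-1}t_j)$ whenever $i<j<n$ and $t_i^{-1}t_j$ has
infinite order. Then a coset of a virtually cyclic subgroup $H$ contains
only finitely many $t_n$. Otherwise it would contain $t_i$ and $t_j$, with
$i<j$, such that $t_i^{-1}t_j\in H$ has infinite order. Then
$H\subseteq E(t_i^{-1}t_j)$, and the coset contains no later term.

Pass to a subsequence with $\xi,\eta$ as above, and such that
$t_n\eta\to\xi'$ and $t_n^{-1}\xi\to\eta'$ for some
$\xi',\eta'\in\partial G$. By the preceding paragraph, each of the sequences
$(t_n\eta)$ and $(t_n^{-1}\xi)$ takes any given value only finitely often.

Let $U,V\subseteq\partial G$ be closed, with $U$ disjoint from
$\{\eta,\eta'\}$ and $V$ disjoint from $\{\xi,\xi'\}$. Put
$U^+=U\cup\{\eta,\eta'\}$ and $V^+=V\cup\{\xi,\xi'\}$. We claim that
\begin{equation}\label{eq:disjoint}
 t_nU^+\cap V^+=\emptyset\qquad\text{for all large }n.
\end{equation}
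The sets $U^+\setminus\{\eta\}$ and $V^+\setminus\{\xi\}$ are compact, so
for large $n$ the image of the first under $t_n$ misses the second. Next,
$t_n\eta\notin V^+$ for large $n$, because $t_n\eta\to\xi'\notin V$ and the
values $\xi,\xi'$ occur only finitely often. In the same way
$t_n^{-1}\xi\notin U^+$ for large $n$. This proves \eqref{eq:disjoint}.

We now choose elements $s_k$ and closed sets $U_k,V_k$ inductively. Apply
\eqref{eq:disjoint} to $U=\bigcup_{i<k}U_i$ and $V=\bigcup_{i<k}V_i$, and
let $s_k$ be a new term of $(t_n)$ that satisfies it. Take disjoint open
sets $O\supseteq U^+$ and $O'\supseteq s_k^{-1}V^+$, and put
$U_k=\partial G\setminus O$ and $V_k=s_k(\partial G\setminus O')$. The sets
$U_k$ are pairwise disjoint and avoid $\{\eta,\eta'\}$. The sets $V_k$ are
pairwise disjoint and avoid $\{\xi,\xi'\}$. Moreover,
\[
 s_k(\partial G\setminus U_k)\subseteq V_k,
 \qquad
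 s_k^{-1}(\partial G\setminus V_k)\subseteq U_k.
\]
Apply a word of the form \eqref{eq:leinert}, with consecutive indices
distinct, to $\xi$. The successive images lie in
$U_{i_{2k}},V_{i_{2k-1}},\dots,U_{i_2},V_{i_1}$. Since
$\xi\notin V_{i_1}$, the word is nontrivial. Hence $\{s_k:k\geq1\}$ is a
Leinert subset of $S$.
\end{proof}

\end{document}
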